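\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\PSD}{\mathcal{S}_+}
\newcommand{\rankpsd}{\textup{rank}_{\textup{psd}}}
\newcommand{\xc}{\textup{xc}}
\newcommand{\conv}{\textup{conv}}
\newcommand{\tail}{\textup{tail}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[The psd rank of spanning tree polytopes]{Spanning Tree Polytopes Have Nearly Minimum\\ Positive Semidefinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The positive semidefinite (psd) rank of a $d$-polytope is at least $d+1$. We show that the spanning tree polytope of the complete graph on $n$ vertices has a psd lift of size $n(n-1)$, which is exactly twice this lower bound. Its psd rank is therefore $\Theta(n^2)$, whereas its smallest known linear lifts have cubic size and were recently shown to be nearly optimal. For complete $k$-uniform hypergraphs with fixed $k\geq 3$, the corresponding polytopes have psd rank $(1+o(1))d$.

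The construction writes the slack matrix as a sum of $0/1$ matrices whose rows lie in one small vector space. The same device shows that psd rank is far from additive under products. The $t$-th power of the regular hexagon has psd rank exactly $2t+2$, so a $d$-polytope of psd rank $d+2$ can have $6^{d/2}$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sym^k$ for the real symmetric $k\times k$ matrices and $\PSD^k$ for the positive semidefinite ones. A \emph{psd lift} of size $k$ of a polytope $P$ is a representation $P=\pi(\PSD^k\cap L)$, with $L\subseteq\Sym^k$ an affine space and $\pi$ a linear map. The least such $k$ is the \emph{psd rank} $\rankpsd(P)$, introduced in \cite{GPT13}. With the nonnegative orthant in place of the psd cone one obtains \emph{linear lifts} and the \emph{linear extension complexity} $\xc(P)$ \cite{Yan91}.

Dimension gives a universal lower bound, and a polytope attaining it is called \emph{psd-minimal}.

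\begin{theorem}[{\cite{GRT13}}]\label{thm:known}
Every $d$-polytope has psd rank at least $d+1$. Faces of psd-minimal polytopes are psd-minimal, and a psd-minimal polygon has at most four vertices.
\end{theorem}

Stable set polytopes of perfect graphs are psd-minimal, as are all $2$-level polytopes \cite{GPT10,GRT13}. Gouveia, Pashkovich, Robinson and Thomas \cite{GPRT17} classified the psd-minimal $4$-polytopes as a first step towards understanding small psd rank. Among their closing questions, they asked how many facets a psd-minimal $d$-polytope can have, suggesting the answer $2^d$. They also asked how minimality behaves under products, and whether combinatorial optimization supplies further examples.

Exact minimality is very restrictive. This paper concerns polytopes that come close to it, and the main example is one of the oldest in the subject. The \emph{spanning tree polytope} $P_G$ of a connected graph $G$ is the convex hull of the incidence vectors of its spanning trees. Edmonds \cite{Edm71} described it by exponentially many inequalities, and Wong \cite{Won80} and Martin \cite{Mar91} gave linear lifts of size $O(n^3)$ for the complete graph $K_n$. Cubic size is necessary for symmetric linear lifts \cite{Pok26}, and a near-cubic lower bound for arbitrary linear lifts appeared very recently \cite{NC26}. On the semidefinite side, Grande and Sanyal \cite{GS17} determined the psd-minimal matroid base polytopes, and $P_{K_n}$ is not among them for $n\geq4$. To our knowledge no psd lift of $P_{K_n}$ of subcubic size was known.

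\subsection{Contribution}

Our central result determines the psd rank of $P_{K_n}$ up to a factor of two.

\begin{theorem}\label{thm:main}
If $G$ is a connected graph with $n\geq 2$ vertices and $m$ edges, then $\rankpsd(P_G)\leq m+\binom n2$. In particular,
\[
\binom n2\;\leq\;\rankpsd(P_{K_n})\;\leq\;2\binom n2 .
\]
Moreover, $P_{K_n}$ has a lift of size $3\binom n2$ that is equivariant under all permutations of the vertices.
\end{theorem}

Together with \cite{NC26}, this shows that semidefinite lifts of the spanning tree polytope are polynomially smaller than linear ones. Our proofs do not use \cite{NC26}. Polynomial gaps, with a larger exponent, were already known for trigonometric cyclic polytopes \cite{FSP16}. What is new here is that the gap occurs for a basic polytope of combinatorial optimization, with a psd lift of optimal order.

The proof works equally well for hypergraphs. There the term $\binom n2$ can be negligible, which gives families that are psd-minimal up to a lower order term. We also obtain psd rank $\Theta(n^2)$ for the arborescence and subtour elimination polytopes.

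A second application concerns products. The psd rank of a Cartesian power can exceed its dimension by only a constant, even when the factor is not psd-minimal.

\begin{theorem}\label{thm:hexagon}
If $Q$ is the regular hexagon, then $\rankpsd(Q^t)=2t+2$ for all $t\geq1$. Hence, for every even $d\geq 2$, there are $d$-polytopes of psd rank $d+2$ with $6^{d/2}$ vertices, and others with $6^{d/2}$ facets.
\end{theorem}

We do not settle whether psd-minimal $d$-polytopes have at most $2^d$ facets. Theorem~\ref{thm:hexagon} shows that this bound fails as soon as the psd rank is allowed to grow by one.

The arguments are short and build on two known ideas. One is the orientation of a tree towards a chosen root, which underlies Martin's formulation and its interpretation as a protocol in \cite{FFGT15}. The other is that a $0/1$ matrix is its own entrywise square root, which is the reason $2$-level polytopes are psd-minimal. The new observation is that only the \emph{linear} part of Martin's slack functions depends on the root. All $n$ roots can therefore share a single copy of the edge coordinates.

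\subsection{Organization}

Section~\ref{sec:sums} contains the bound for sums of $0/1$ matrices. In Section~\ref{sec:trees} we apply it to spanning trees of hypergraphs and write down the lift. Section~\ref{sec:consequences} proves Theorem~\ref{thm:main} and treats the related polytopes. Minkowski sums and products are the subject of Section~\ref{sec:products}, and Section~\ref{sec:open} lists some open questions.

\subsection{Slack matrices}

Let $P$ be a polytope of positive dimension, described inside its affine hull by inequalities $c_j^\top x\leq\beta_j$. Its \emph{slack matrix} has a row for each vertex $v$, a column for each inequality, and entries $\beta_j-c_j^\top v$. The psd rank of a nonnegative matrix $S$ is the least $k$ for which there are $A_i,B_j\in\PSD^k$ with $S_{ij}=\textup{trace}(A_iB_j)$. By the factorization theorem of \cite{GPT13}, $\rankpsd(P)$ equals the psd rank of the slack matrix. Redundant inequalities do not affect this; see \cite[Section~3]{FGPRT15}. Transposing the slack matrix shows that a polytope with the origin in its interior has the same psd rank as its polar.

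We write $\ee_i$ for standard basis vectors, $[\,\cdot\,]$ for the truth value of a statement, and $x(F)$ for $\sum_{f\in F}x_f$.

\section{Sums of $0/1$ matrices}\label{sec:sums}

A $0/1$ matrix has psd rank at most its rank \cite[Section~2]{FGPRT15}. Subadditivity then bounds the psd rank of a sum of $0/1$ matrices by the sum of their ranks. The following lemma improves this when the row spaces overlap.

\begin{lemma}\label{lem:sums}
Let $S\in\RR^{p\times q}$, and let $W\subseteq\RR^q$ be a subspace of dimension at most $k$. If every row of $S$ is a nonnegative combination of $0/1$ vectors that lie in $W$, then $\rankpsd(S)\leq k$.
\end{lemma}

\begin{proof}
Choose a $k\times q$ matrix with row space $W$, and call its columns $b_1,\dots,b_q$. Every $g\in W$ has the form $g_j=w^\top b_j$ for some $w\in\RR^k$. Write row $i$ of $S$ as $\sum_l\lambda_l g^{(l)}$, with $\lambda_l\geq0$ and $0/1$ vectors $g^{(l)}\in W$, and let $w_l$ represent $g^{(l)}$. Put $A_i=\sum_l\lambda_lw_lw_l^\top$ and $B_j=b_jb_j^\top$. Then
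\[
\textup{trace}(A_iB_j)=\sum_l\lambda_l\big(g^{(l)}_j\big)^2=\sum_l\lambda_lg^{(l)}_j=S_{ij}. \qedhere
\]
\end{proof}

For a $2$-level $d$-polytope, with its slack matrix scaled to be $0/1$, one can take $W$ to be the row space. This recovers psd-minimality. In our applications $W$ is somewhat larger than the row space, and each row splits into many $0/1$ pieces.

\section{A semidefinite lift for spanning trees}\label{sec:trees}

\subsection{Spanning trees of hypergraphs}

Let $H=(V,E)$ be a connected hypergraph on $V=\{1,\dots,n\}$, with $n\geq2$ and $m=|E|$. Each hyperedge is a set of at least two vertices, and repeated hyperedges are allowed. For $U\subseteq V$, let $E(U)$ be the set of hyperedges contained in $U$.

\begin{definition}
A \emph{labelled spanning tree} of $H$ is a tree $T$ on $V$ together with a map $\varphi:T\to E$ such that $t\subseteq\varphi(t)$ for every edge $t$ of $T$. Its \emph{incidence vector} is $\sum_{t\in T}\ee_{\varphi(t)}\in\RR^E$. We let $P_H$ be the convex hull of these vectors.
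\end{definition}

For a graph this is the spanning tree polytope. Edmonds' description \cite{Edm71} carries over with the usual greedy proof, which we include for completeness.

\begin{lemma}\label{lem:edmonds}
The polytope $P_H$ consists of the $x\in\RR^E$ such that
\begin{equation}\label{eq:edmonds}
x\geq0,\qquad x(E)=n-1,\qquad x(E(U))\leq|U|-1\quad(\emptyset\neq U\subseteq V).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi(t)\in E(U)$ then $t\subseteq U$, and a tree has at most $|U|-1$ edges inside $U$. So incidence vectors satisfy \eqref{eq:edmonds}.

Conversely, suppose $x$ satisfies \eqref{eq:edmonds}, and let $c\in\RR^E$. Number the hyperedges $h_1,\dots,h_m$ so that their costs satisfy $c_1\geq\dots\geq c_m$, and put $F_j=\{h_1,\dots,h_j\}$. Let $r_j$ be $n$ minus the number of components of $(V,F_j)$. Summing \eqref{eq:edmonds} over these components gives $x(F_j)\leq r_j$, and hence
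\[
c^\top x=\sum_{j<m}(c_j-c_{j+1})\,x(F_j)+c_m(n-1)\leq\sum_{j<m}(c_j-c_{j+1})\,r_j+c_m(n-1).
\]
Now go through the hyperedges in order. At step $j$, add pairs contained in $h_j$, labelled by $h_j$, for as long as this creates no cycle. The result is a labelled spanning tree whose incidence vector $y$ has $y(F_j)=r_j$ for all $j$. Thus $c^\top x\leq c^\top y$. Since $c$ was arbitrary, $x\in P_H$.
\end{proof}

\subsection{Splitting the slack matrix}

Given a tree $T$ on $V$, a vertex $u$ and an edge $t\in T$, let $\tail_u(t)$ be the endpoint of $t$ that is farther from $u$ in $T$. We use repeatedly that
\begin{equation}\label{eq:tail}
\tail_u:T\longrightarrow V\setminus\{u\}\quad\text{is a bijection.}
\end{equation}

\begin{theorem}\label{thm:hypergraph}
For every connected hypergraph $H$ as above, $\rankpsd(P_H)\leq m+\binom n2$.
\end{theorem}

\begin{proof}
We may assume that $P_H$ is not a point. The columns of the slack matrix of \eqref{eq:edmonds} are indexed by the hyperedges $f$, for the inequalities $x_f\geq0$, and by the nonempty sets $U\subseteq V$. Define vectors $\alpha_h$ for $h\in E$, and $\beta_{ua}$ for $u<a$ in $V$, by
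\begin{align*}
\alpha_h(f)&=[f=h], & \alpha_h(U)&=-[h\subseteq U],\\
\beta_{ua}(f)&=0, & \beta_{ua}(U)&=[u=\min U]\,[a\in U].
\end{align*}
Their span $W$ has dimension at most $m+\binom n2$.

Fix a labelled spanning tree $(T,\varphi)$ with incidence vector $x$. For $t\in T$ put
\[
g_t=\alpha_{\varphi(t)}+\sum_{u\,:\,u<\tail_u(t)}\beta_{u,\tail_u(t)}\;\in\;W .
\]
Clearly $g_t(f)=[f=\varphi(t)]$. Let $U$ be a nonempty set and $u=\min U$. If $\tail_u(t)\in U$, then $\tail_u(t)>u$, because $\tail_u(t)\neq u$. Therefore
\[
g_t(U)=[\tail_u(t)\in U]-[\varphi(t)\subseteq U].
\]
Since $\tail_u(t)\in\varphi(t)$, this number is $0$ or $1$. So $g_t$ is a $0/1$ vector.

Finally, $\sum_tg_t(f)=x_f$, and \eqref{eq:tail} gives
\[
\sum_{t\in T}g_t(U)=|U|-1-x(E(U)).
\]
Thus $\sum_tg_t$ is the row of the slack matrix indexed by $x$, and Lemma~\ref{lem:sums} applies.
\end{proof}

\subsection{The lift in coordinates}

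We now write down a lift and verify it directly, without the factorization theorem. To cover the equivariant version at the same time, we allow other ways of choosing roots.

\begin{definition}
A \emph{root family} consists of sets $V_u\subseteq V\setminus\{u\}$, one for each $u\in V$, such that every nonempty $U\subseteq V$ contains a vertex $u$ with $U\setminus\{u\}\subseteq V_u$.
\end{definition}

Two examples are $V_u=\{u+1,\dots,n\}$ and $V_u=V\setminus\{u\}$. Given a root family, let $I$ be the disjoint union of $E$ and the set of pairs $(u,a)$ with $a\in V_u$. Let $L$ be the affine space of symmetric matrices $X$, with rows and columns indexed by $I$, that satisfy the following equations.
\begin{enumerate}
\item[(L1)] $X_{h,f}=0$ for distinct $h,f\in E$, and $\sum_{h\in E}X_{h,h}=n-1$.
\item[(L2)] $X_{(u,a),(u,b)}=[a=b]$ for all $u\in V$ and $a,b\in V_u$.
\item[(L3)] For all $u\in V$ and $h\in E(V_u\cup\{u\})$,
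\[
X_{h,(u,a)}=0\quad(a\in V_u\setminus h),\qquad\sum_{a\in h\setminus\{u\}}X_{h,(u,a)}=X_{h,h}.
\]
\end{enumerate}
Put $\pi(X)=(X_{h,h})_{h\in E}$.

\begin{proposition}\label{prop:lift}
For every root family, $P_H=\pi(\PSD^{|I|}\cap L)$.
\end{proposition}

\begin{proof}
Let $(T,\varphi)$ be a labelled spanning tree, and set
\[
w_t=\ee_{\varphi(t)}+\sum_{u\,:\,\tail_u(t)\in V_u}\ee_{(u,\tail_u(t))},\qquad X=\sum_{t\in T}w_tw_t^\top\succeq0 .
\]
Each $w_t$ has exactly one nonzero coordinate in $E$. Hence (L1) holds and $\pi(X)$ is the incidence vector of $(T,\varphi)$. For each $u$, the vector $w_t$ has at most one nonzero coordinate of the form $(u,a)$. Together with \eqref{eq:tail}, this gives (L2).

The entry $X_{h,(u,a)}$ counts the edges $t$ with $\varphi(t)=h$ and $\tail_u(t)=a$. If $h\subseteq V_u\cup\{u\}$, then every edge labelled $h$ has its tail in $h\setminus\{u\}\subseteq V_u$, so (L3) holds. By convexity, $P_H\subseteq\pi(\PSD^{|I|}\cap L)$.

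Conversely, let $X\in L$ be psd and put $x=\pi(X)$. Then $x\geq0$ and $x(E)=n-1$. Given a nonempty set $U$, choose $u\in U$ with $U\setminus\{u\}\subseteq V_u$, and let
\[
y=\sum_{a\in U\setminus\{u\}}\ee_{(u,a)},\qquad z=\sum_{h\in E(U)}\ee_h .
\]
By (L1), (L2) and (L3) respectively,
\[
z^\top Xz=x(E(U)),\qquad y^\top Xy=|U|-1,\qquad z^\top Xy=x(E(U)).
\]
Consequently $0\leq(y-z)^\top X(y-z)=|U|-1-x(E(U))$, and $x\in P_H$ by Lemma~\ref{lem:edmonds}.
\end{proof}

\begin{remark}
For each root $u$, the matrix $X$ has a principal submatrix
\[
\begin{bmatrix}\textup{Diag}(x)&Z_u\\ Z_u^\top&\textup{Id}\end{bmatrix}.
\]
The entries of $Z_u$ play the role of Martin's variables for the root $u$. His formulation requires each of them to be nonnegative, which takes on the order of $nm$ inequalities for a graph. Here no sign conditions are imposed on them, and the $n$ submatrices overlap in the block $\textup{Diag}(x)$. This overlap replaces the product $nm$ by the sum $m+\binom n2$.
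\end{remark}

\section{Polytopes of nearly minimum psd rank}\label{sec:consequences}

\subsection{Complete graphs and hypergraphs}

Let $K_n^{(k)}$ be the hypergraph whose hyperedges are all the $k$-subsets of $V$, so that $K_n^{(2)}=K_n$.

\begin{corollary}\label{cor:complete}
For $2\leq k\leq n$, the polytope $P_{K_n^{(k)}}$ has dimension $\binom nk-1$, and
\[
\binom nk\;\leq\;\rankpsd\big(P_{K_n^{(k)}}\big)\;\leq\;\binom nk+\binom n2 .
\]
For fixed $k\geq3$, the ratio of its psd rank to its dimension tends to one as $n\to\infty$.
\end{corollary}

\begin{proof}
Consider the point all of whose coordinates equal $(n-1)/\binom nk$. The inequalities in \eqref{eq:edmonds} with $|U|<k$ hold identically, since $E(U)$ is then empty. The function $s\mapsto\binom sk/(s-1)$ is strictly increasing for $s\geq k$, so our point satisfies strictly the inequalities with $k\leq|U|<n$. Its coordinates are also positive. Thus the affine hull of the polytope is the hyperplane $x(E)=n-1$, which gives the dimension. The bounds now follow from Theorems~\ref{thm:known} and~\ref{thm:hypergraph}.
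\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds are Theorem~\ref{thm:hypergraph} and the case $k=2$ of Corollary~\ref{cor:complete}. For the last claim, apply Proposition~\ref{prop:lift} to $K_n$ with $V_u=V\setminus\{u\}$. Then $|I|=\binom n2+n(n-1)=3\binom n2$. Every permutation of $V$ permutes $I$, and so acts on matrices by conjugation with a permutation matrix. This action preserves the psd cone and $L$, and it commutes with $\pi$, which is what equivariance means.
\end{proof}

\subsection{Arborescences and subtours}

Intersecting a polytope with an affine space only adds equations to a lift, and $r$ further linear inequalities can be placed in a diagonal block of size $r$. Our bound therefore passes to other familiar polytopes.

The \emph{arborescence polytope} of the complete digraph is the convex hull of the incidence vectors of its spanning arborescences with a given root. The \emph{subtour elimination polytope} consists of the nonnegative vectors $x$ on the edges of $K_n$ that have sum $2$ at every vertex and satisfy $x(E(U))\leq|U|-1$ for all $\emptyset\neq U\subsetneq V$.

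\begin{corollary}
The arborescence polytope and the subtour elimination polytope on $n\geq4$ vertices both have psd rank $\Theta(n^2)$. The latter has a psd lift of size $(n-1)^2$.
\end{corollary}

\begin{proof}
Discard the arcs entering the root, and let $G$ be the undirected multigraph underlying the remaining $(n-1)^2$ arcs. By Edmonds' matroid intersection theorem \cite{Edm70}, the arborescence polytope is the slice of $P_G$ on which every vertex other than the root has in-degree one. So its psd rank is at most $(n-1)^2+\binom n2$. It projects onto $P_{K_n}$, so its dimension is at least $\binom n2-1$.

For the subtour polytope, write $\delta(U)$ for the set of edges leaving $U$. The degree equations give $x(E(U))=|U|-\tfrac12x(\delta(U))$. Hence the inequalities for $U$ and for $V\setminus U$ are equivalent, and we need only those with $n\notin U$. The degree equations also give $x(E(V\setminus\{n\}))=n-2$.

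By Lemma~\ref{lem:edmonds}, the polytope is therefore described by the degree equations, the nonnegativity of the $n-1$ edges at vertex $n$, and the condition that the other coordinates lie in $P_{K_{n-1}}$. This yields a lift of size $(n-1)+(n-1)(n-2)=(n-1)^2$. The point with all coordinates $2/(n-1)$ satisfies strictly every inequality with $2\leq|U|\leq n-2$, and the remaining subtour inequalities follow from the $n$ degree equations. So the dimension is at least $\binom n2-n$.

In both cases Theorem~\ref{thm:known} gives the lower bound.
\end{proof}

\section{Minkowski sums and products}\label{sec:products}

We now apply Lemma~\ref{lem:sums} to polytopes whose slack matrix splits along a Minkowski sum.

\begin{definition}
Let $P\subset\RR^d$ be a $d$-polytope. A decomposition $P=\lambda_1Q_1+\dots+\lambda_sQ_s$, with all $\lambda_l>0$, is \emph{$2$-level} if outer normals $c_1,\dots,c_q$ of the facets of $P$ can be chosen so that
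\[
\max_{y\in Q_l}c_j^\top y-c_j^\top v\in\{0,1\}
\]
for all $j$, all $l$ and all vertices $v$ of $Q_l$.
\end{definition}

\begin{theorem}\label{thm:minkowski}
If a $d$-polytope $P$ has a $2$-level decomposition with $s$ summands, then
\[
\rankpsd(P^t)\leq td+s\qquad\text{for all }t\geq1 .
\]
\end{theorem}

\begin{proof}
First let $t=1$. Define $\eta_l\in\RR^q$ by $\eta_l(j)=\max_{y\in Q_l}c_j^\top y$. Let $W$ be spanned by $\eta_1,\dots,\eta_s$ and the vectors $(c_j^\top y)_j$ for $y\in\RR^d$, so that $\dim W\leq d+s$. Every vertex $v$ of $P$ can be written as $\sum_l\lambda_lv_l$, with $v_l$ a vertex of $Q_l$. Its slack in the $j$th facet inequality is
\[
\sum_{l=1}^s\lambda_l\big(\eta_l(j)-c_j^\top v_l\big).
\]
As $j$ varies, each bracket is a $0/1$ vector in $W$. Lemma~\ref{lem:sums} gives $\rankpsd(P)\leq d+s$.

For general $t$, we have $P^t=\lambda_1Q_1^t+\dots+\lambda_sQ_s^t$. The facet normals of $P^t$ are the vectors with some $c_j$ in one factor and zero in the others. Such a normal sees only one factor of a vertex of $Q_l^t$, so this decomposition is again $2$-level. It still has $s$ summands, and the first case applies.
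\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
Let $\Delta=\conv\{\ee_1,\ee_2,\ee_3\}$. The regular hexagon is $Q=\Delta+(-\Delta)$, which lies in the plane $x_1+x_2+x_3=0$ and has facet inequalities $\pm x_i\leq1$. Each functional $\pm x_i$ takes two consecutive integer values on the vertices of $\Delta$, and likewise on those of $-\Delta$. After translating the two triangles into the plane of $Q$, this is a $2$-level decomposition. So $\rankpsd(Q^t)\leq2t+2$.

Since $Q^t$ has a hexagonal face, it is not psd-minimal by Theorem~\ref{thm:known}, and equality follows. The polytope $Q^t$ has dimension $d=2t$ and $6^t$ vertices. Its polar has the same psd rank and $6^t$ facets.
\end{proof}

Theorem~\ref{thm:hexagon} complements the fact that $Q$ has a complex Hermitian lift of size three \cite{GGS17}. Linear extension complexity is also known not to be additive under products \cite{Liu26}, but counting vertices shows that it cannot in general collapse to the dimension. The next example makes this precise. Let $\Pi_n$ be the permutahedron, the convex hull of all permutations of $(1,\dots,n)$.

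\begin{corollary}
For $n\geq2$ and $t\geq1$, the polytope $\Pi_n^t$ has dimension $d=t(n-1)$, and
\[
\rankpsd(\Pi_n^t)\leq d+\binom n2,\qquad\xc(\Pi_n^t)\geq t\log_2n! .
\]
In particular, for every $C$ there is an $s$ such that $d$-polytopes of psd rank at most $d+s$ can have more than $C^d$ vertices, for arbitrarily large $d$.
\end{corollary}

\begin{proof}
Up to translation, $\Pi_n$ is the sum of the $\binom n2$ segments $[\ee_i,\ee_j]$. Its facet normals are the functionals $x\mapsto x(U)$ for $\emptyset\neq U\subsetneq V$, and these take only the values $0$ and $1$ at the ends of each segment. So Theorem~\ref{thm:minkowski} gives the first bound.

The second is the counting argument of Goemans \cite{Goe15}. A polyhedron defined by $r$ inequalities has at most $2^r$ nonempty faces, and the $(n!)^t$ vertices of $\Pi_n^t$ have distinct faces as their preimages in a lift. For the last claim, fix $n$ with $(n!)^{1/(n-1)}>C$ and let $t$ grow.
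\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} leaves a factor of two undetermined, although this factor disappears asymptotically for $k$-uniform hypergraphs with $k\geq3$.

\begin{problem}
Is $\rankpsd(P_{K_n})=(1+o(1))\binom n2$?
\end{problem}

For graphs with $O(n)$ edges, our lift has the same order of size as Martin's, and both are far from the dimension.

\begin{problem}
Is there a sequence of graphs of bounded degree whose spanning tree polytopes have psd rank $n^{2-o(1)}$?
\end{problem}

The permutahedron has linear extension complexity $\Theta(n\log n)$ \cite{Goe15}. Its large powers are almost psd-minimal, but our method gives no improvement for a single copy.

\begin{problem}
Is $\rankpsd(\Pi_n)=O(n)$?
\end{problem}

Finally, the bound $2^d$ proposed in \cite{GPRT17} for psd-minimal polytopes suggests the same question one step higher.

\begin{problem}
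Can a $d$-polytope of psd rank $d+2$ have exponentially more than $6^{d/2}$ facets?
\end{problem}

\end{document}
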